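\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator*{\Res}{Res}

\title{The Plancherel formula as a function of the super-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pizzetti integral over the supersphere is the continuation in the dimension of the integral over the sphere. It is shown that the whole Plancherel decomposition admits such a continuation. An explicit measure is constructed, depending on a real dimension parameter and two arbitrary root multiplicities. It is then proven to give Fourier inversion on seven infinite families of Riemannian symmetric superspaces, in every rank and every super-dimension, with all discrete and subsidiary series included. The formulae of Harish-Chandra and Cartan for the corresponding non-compact and compact spaces are the two extreme cases. In super-dimension zero the families comprise all non-chiral symmetry classes, and the result determines which of them have a spectral gap.
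\end{abstract}

\noindent
\textbf{Mathematics Subject Classification:} 58C50, 43A85, 33C52

\section{Introduction}

Harmonic analysis on a homogeneous space needs an invariant integral and an expansion of functions into eigenfunctions. For the supersphere both were studied in \cite{DBS,DBES}. The integral is given by Pizzetti's formula, in which the dimension is replaced by the super-dimension $M$, and it is singled out in \cite{DBES} by the orthogonality of spherical harmonics. That argument excludes $M=0,-2,-4,\ldots$, where the supersphere has volume zero and the Fischer decomposition fails.

The natural next question concerns the Riemannian symmetric superspaces of \cite{Z96}, the target spaces of supersymmetric sigma models. Here vanishing volumes are the rule. Moreover, the underlying manifold is a product of a non-compact and a compact symmetric space, and the principal series is not complete. Fourier inversion was obtained for the hyperbolic superplane in \cite{Z91} and for hyperbolic superspaces in \cite{AP}, where the product structure is named as an obstacle in higher rank. The $c$-function was computed in \cite{AS}. In physics, expansions were derived for individual spaces of low rank \cite{Z92,MMZ,BF,AKOS}, each with its own additional series. We know of no published formula for general rank.

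In the present paper we show that these expansions, for seven of the ten families, are values of a single formula in which the dimension is a real variable. Its terms are labelled by a number $m$ of continuous parameters and by a partition $\gamma$, subject to one inequality. Its density is an explicit product. At exceptional dimensions the spherical functions have poles, the density has matching zeros, and the limits are integrals of Pizzetti type over Stiefel supermanifolds. The three chiral families, and Grassmannians whose two factors have different dimensions, are not treated.

The method is to expand the $N$th Berezin kernel as an integral in $N$ variables, whatever the dimension of the space. The dimension then occurs only as a parameter of the weight, and can be continued. Finally $N$ tends to infinity. We use the Jacobi symmetric functions of \cite{Ra,SV}, with the binomial formula of \cite{OO} and the Pieri formula of \cite{vD}, as well as Gustafson's integral \cite{Gu}. The contour deformation is of the kind used in \cite{vDS}. The closest precedent is Neretin's work \cite{Ne}, where Berezin kernels on an ordinary symmetric space are continued in their exponent. Pizzetti formulae for Stiefel manifolds go back to \cite{CK}.

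Section 2 introduces the spaces and section 3 the spherical functions in arbitrary dimension. In section 4 we construct the measure, and in section 5 we pass to exceptional dimensions. Section 6 realizes the limiting functions on the superspaces. The inversion formula is proven in section 7, and section 8 contains examples and the application to the heat kernel.

\section{Symmetric superspaces}

Let $W=W_0\oplus W_1$ be a complex super vector space and $M=\dim W_0-\dim W_1$. We write $O(W)$, resp.\ $Sp(W)$, for the isometry supergroup of a non-degenerate even form which is supersymmetric (orthogonal), resp.\ super skew-symmetric (symplectic). We consider the following spaces $X=G/K$ and attach three numbers $k,b,h$ to each.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&G&K&k&b&h&\text{class}\\ \hline
\mathrm{I}&O(W\oplus W)&O(W)\times O(W)&1/2&1/2&(M-1)/2&\mathrm{AI}\\
\mathrm{I}&GL(W\oplus W)&GL(W)\times GL(W)&1&1/2&M-1/2&\mathrm{A}\\
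\mathrm{I}&Sp(W\oplus W)&Sp(W)\times Sp(W)&2&1/2&M-1/2&\mathrm{AII}\\
\mathrm{II}&Sp(W\oplus W^*)&GL(W)&1/2&0&M/2&\mathrm{D}\\
\mathrm{II}&O(W\oplus W^*)&GL(W)&2&3/2&M-3/2&\mathrm{C}\\
\mathrm{III}&O(W)\times O(W)&O(W)&1&1&M/2-1&\mathrm{CI}\\
\mathrm{III}&Sp(W)\times Sp(W)&Sp(W)&1&0&M/2&\mathrm{DIII}
\end{array}
\]
In type I the second copy of $W$ carries the opposite form. The last column gives the symmetry class \cite{Z96} obtained for $M=0$. In all cases the super-dimension of $X$ is
\begin{equation}\label{dim}
D=2(h+b)(h+\hf)/k .
\end{equation}

Points of $X$ are operators $Q$ on $V=W\oplus W$, $W\oplus W^*$ or $W$ respectively. In types I and II they are the $G$-conjugates of $\Lambda=\mathrm{diag}(1,-1)$. In type III they are the elements of $K$, and we put $\Lambda=1$. The origin is $o=\Lambda$. Fix a Hermitian inner product on $V$ adapted to a compact form of the even part of $K$. As underlying real manifold we take the connected component of $o$ in the set where $\Lambda Q$ is positive on $V_0$ and unitary on $V_1$. It is the product of a non-compact symmetric space, whose rank we call $R$, and a compact one. Superfunctions are complex-valued.

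Put $\nu=4$ if $k=2$ and $\nu=2$ otherwise, and define $K$-invariant functions
\[
p_j=\nu^{-1}\Str T^j,\qquad T=\tfrac14\big(\Lambda Q+(\Lambda Q)^{-1}-2\big).
\]
In radial co-ordinates $p_j=\sum_i(\sinh^2t_i)^j-k^{-1}\sum_i(-\sin^2\theta_i)^j$. We normalize the invariant metric so that $p_1$ is the squared distance from $o$ to leading order. Let $L$ be one quarter of the Laplace--Beltrami operator. It is symmetric for the invariant Berezin integral $dQ$, see \cite{AH}.

If $W_1=0$ and $r=(h+b)/k$ is an integer, then $X$ is an ordinary symmetric space of rank $r$. The roots $\epsilon_i\pm\epsilon_j$ have multiplicity $2k$ and the roots $2\epsilon_i$ have multiplicity $2(k-b)$.

\section{Spherical functions in arbitrary dimension}

Until section 6, the parameters $k>0$, $b\geq0$ and $h$ are arbitrary. Let $\cS=\mC[p_1,p_2,\ldots]$, with the $p_j$ independent and of degree $j$. Identities between series in $\cS$ are meant coefficientwise. Put
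\[
\rho_i=h-k(i-1).
\]
The box $(i,j)$ of a Young diagram has content $c=\rho_i+j-1$. To a partition $\lambda$ we attach $s_i=\lambda_i+\rho_i$ and
\[
E=\sum_i(s_i^2-\rho_i^2)=\sum_{\Box\in\lambda}(2c+1).
\]

We recall three facts; all are collected in \cite[sections 2 and 3]{SV}, where $k$ has the opposite sign. Suppose $h+b=kr$ with $r$ a large integer, and substitute $p_j=\sum_{i\le r}x_i^j$ with $x_i=\sinh^2t_i$. Let $J_\lambda$ be the Jacobi polynomial for the multiplicities above, normalized by $J_\lambda(0)=1$.

First, one has the binomial formula \cite{OO}
\begin{equation}\label{binom}
J_\lambda=\sum_\kappa\frac{I_\kappa(s)\,P_\kappa}{\prod_{\Box\in\kappa}(c+\hf)(c+b)} .
\end{equation}
Here $P_\kappa\in\cS$ is a Jack function of degree $|\kappa|$, in a normalization depending only on $k$. The interpolation polynomial $I_\kappa(s_1,\ldots,s_N)$ is symmetric in the $s_i^2$, polynomial in $h$, and unchanged when $s_{N+1}=\rho_{N+1}$ is appended. It vanishes at $\lambda$ unless $\kappa\subset\lambda$. The terms of degree at most one are $1+kEp_1/((h+\hf)(h+b))$.

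Second, $LJ_\lambda=EJ_\lambda$. The radial operator $L$ has second order part $\sum x_i(1+x_i)\partial_i^2$, and is induced by an operator on $\cS$ which is polynomial in $h$ and $b$.

Third, with $\epsilon_i$ the unit vectors, one has the Pieri formula \cite{vD}
\begin{equation}\label{pieri}
p_1J_\lambda=\sum_{i\le r,\ \pm}\frac{\pm s_i+k-b}{\pm4s_i}\prod_{j\ne i}\frac{(\pm s_i+k)^2-s_j^2}{s_i^2-s_j^2}\;(J_{\lambda\pm\epsilon_i}-J_\lambda),
\end{equation}
in which only partitions occur.

Formula (\ref{binom}) defines a series $J_s$ for all $s\in\mC^N$ and generic $h,b$. It satisfies $LJ_s=EJ_s$, because partitions, and the pairs $(h,b)$ with $h+b=kr$, are Zariski dense. Let $Y$ be the derivation $\sum2x_i(1+x_i)\partial_i$ of $\cS$, so that $Yp_j=2j(p_j+p_{j+1})$.

\begin{lemma}\label{first}
For $s\in\mC^N$ one has
\[
(Y+2kNp_1)J_s=2\sum_{i\le N,\ \pm}v_i(\pm s)\,(J_{s\pm\epsilon_i}-J_s),
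\]
where
\[
v_i(s)=\frac{(s_i+b)(s_i+\rho_N)}{4s_i}\prod_{j\le N,\ j\ne i}\frac{(s_i+k)^2-s_j^2}{s_i^2-s_j^2}.
\]
\end{lemma}

\begin{proof}
By density we may take a partition with at most $N$ rows and $h+b=kr$ with $r>N$. Apply $L-E-(2\rho_{N+1}+1)$ to (\ref{pieri}). Since $[L,p_1]=Y+(2h+1)p_1+\mathrm{const}$, the left-hand side becomes $(Y+2kNp_1)J_s$ plus a multiple of $J_s$. On the right, the term with a box in row $N+1$ disappears, and $J_{s\pm\epsilon_i}$ is multiplied by $2(\pm s_i-\rho_{N+1})$. The factors with $j>N$ in (\ref{pieri}) telescope:
\[
\prod_{j=N+1}^r\frac{(z+k)^2-\rho_j^2}{z^2-\rho_j^2}=\frac{(z+b)(z+\rho_N)}{(z-\rho_{N+1})(z+k-b)} .
\]
This proves the identity up to a multiple of $J_s$. Comparing constant terms shows that this multiple is zero.
\end{proof}

A sign $\pm$ inside a Gamma function denotes the product over both signs. Integrals in $m$ variables are over $(i\mR)^m$, with $ds=(2^mm!)^{-1}\prod_j ds_j/(2\pi i)$. Put
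\[
\Omega(s)=\prod_{i<j}\frac{\Gamma(k\pm s_i\pm s_j)}{\Gamma(\pm s_i\pm s_j)},\qquad
w_N(s)=\Omega(s)\prod_{i=1}^N\frac{\Gamma(b\pm s_i)\Gamma(\rho_N\pm s_i)}{\Gamma(\pm s_i)} .
\]
For $b>0$ and $\operatorname{Re}\rho_N>0$, the three-parameter case of Gustafson's integral \cite{Gu,vD} reads
\begin{equation}\label{gust}
\int w_N\,ds=\prod_{j=1}^N\frac{\Gamma(kj)\,\Gamma(\hf+b+k(j-1))\,\Gamma(\hf+\rho_j)\,\Gamma(b+\rho_j)}{4\pi\,\Gamma(k)} .
\end{equation}
The \emph{Berezin kernel} is the series $F_N=\prod_i(1+x_i)^{-kN}=\exp\big(kN\sum_j(-1)^jp_j/j\big)$.

\begin{lemma}\label{start}
If $b>0$ and $\operatorname{Re}\rho_N>0$, then $\int J_s\,w_N\,ds=F_N\int w_N\,ds$.
\end{lemma}

\begin{proof}
The function $v_iw_N$ is holomorphic for $-1\le\operatorname{Re}s_i\le0$, decays exponentially, and is invariant under $s_i\mapsto-1-s_i$. The difference $J_{s+\epsilon_i}-J_s$ is odd under this map. Moving the contour to $\operatorname{Re}s_i=-\hf$ shows that the integral of their product vanishes. By evenness the same holds for the other sign. So lemma \ref{first} shows that $u=\int J_sw_N\,ds$ satisfies $(Y+2kNp_1)u=0$. This equation determines $u$ recursively from its constant term, and $F_N$ is a solution.
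\end{proof}

\section{The Plancherel measure}

In this section $b>0$, and $h$ is real and outside a countable set. A pair $(m,\gamma)$ consists of an integer $m\ge0$ and a partition $\gamma$, drawn in the rows $m+1,m+2,\ldots$. For $s\in\mC^m$ we extend $s$ by $s_{m+i}=\gamma_i+\rho_{m+i}$ and write $J_{m,\gamma}(s)$ for the resulting series. Its eigenvalue is
\begin{equation}\label{eigen}
E=\sum_{i\le m}(s_i^2-\rho_i^2)+\sum_{\Box\in\gamma}(2c+1).
\end{equation}
For a box of $\gamma$, let $a$ and $l$ be its arm and leg length, and put $e=2c+1+a-kl$.

\begin{definition}\label{measure}
The spectrum $\Sigma$ is the set of pairs $(m,\gamma)$ with
\[
\gamma_1+\rho_{m+1}<0 .
\]
Let $m_0$ be the least $m$ occurring in $\Sigma$. The Plancherel density is
\[
\mu_{m,\gamma}(s)=C_m\,d_\gamma\,\Omega(s)\prod_{i=1}^m\Big(\omega_m(s_i)\prod_{\Box\in\gamma}g(c,s_i)\Big),
\]
where $C_{m_0}=1$, $C_m=\chi(\rho_m)\,C_{m-1}$ and
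\begin{align*}
\chi(\rho)&=\frac{2\sqrt\pi\,4^{-\rho}\,\Gamma(k)\Gamma(k-2\rho)\Gamma(-\rho)}{\Gamma(b-\rho)\,\Gamma(b+\rho)\,\Gamma(\hf+\rho)},\\
\omega_m(z)&=\frac{\Gamma(b\pm z)\,\Gamma(\rho_m\pm z)}{\Gamma(\pm z)\,\Gamma(-\rho_{m+1}\pm z)},\\
g(c,z)&=\frac{((c+k)^2-z^2)\,((c+1)^2-z^2)}{(c^2-z^2)\,((c+1-k)^2-z^2)},\\
d_\gamma&=\prod_{\Box\in\gamma}\frac{c+b}{c+1-b}\cdot\frac{(2c+1)(2c+2)(2c+1-k)(2c+2-k)}{(a+kl+1)(a+kl+k)\,e\,(e+1-k)} .
\end{align*}
\end{definition}

The density does not involve $N$. The dependence on $N$ is carried by
\begin{align*}
B_N&=\prod_{i=1}^m\frac{\Gamma(-\rho_{N+1}\pm s_i)}{\Gamma(-\rho_{N+1}\pm\rho_i)}\prod_{\Box\in\gamma}\frac{c-\rho_{N+1}}{-c-1-\rho_{N+1}},\\
Z_N&=C_N\prod_{j=1}^N\frac{\Gamma(\hf+b+k(j-1))\,\Gamma(\hf+\rho_j)\,\Gamma(b+\rho_j)}{4\pi\,\Gamma(k)\,\Gamma(-\rho_{N+1}-\rho_j)} .
\end{align*}
Note that $B_N=0$ unless $m\le N$ and $\gamma$ has at most $N-m$ rows. Write $\psi_{m,\gamma}=B_N\mu_{m,\gamma}$. Then $\psi_{N,\emptyset}$ is a constant multiple of $w_N$, and its integral is $Z_N$ in the range of (\ref{gust}).

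\begin{lemma}\label{res}
Let $h$ be non-real, with $m_0$ kept fixed. Let $m<N$ and let $\gamma$ have at most $N-m-1$ rows. Put $s_{m+2}=\gamma_1+\rho_{m+2}$.
\begin{enumerate}
\item As a function of $z=s_{m+1}$, and apart from the factors $\Omega$ and $\Gamma(b\pm z)$, the poles of $\psi_{m+1,\gamma}$ are among the points $\pm(j+\rho_{m+1})$ with $j\ge\gamma_1$, which are at most simple, and points $\pm z$ with $\operatorname{Re}z\le\operatorname{Re}s_{m+2}-\min(1,k)$. The latter do not occur if $m+1=N$.
\item For $j\ge\gamma_1$ one has $-\Res_{z=j+\rho_{m+1}}\psi_{m+1,\gamma}=\psi_{m,(j,\gamma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by descending induction on $m$ that $\psi_{m,\gamma}$ is the iterated residue of $\psi_{N,\emptyset}$. If this is known for $m+1$, the dependence on $z$ is given by the factors of $w_N$ containing $z$, with $s_{m+2},\ldots,s_N$ substituted. Put $s_{N+1}=\rho_{N+1}$ and group these factors as
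\[
\frac{\Gamma(k+s_{m+2}-z)}{\Gamma(z-s_{m+2})}\;\Gamma(k+z-s_N)\prod_{i=m+2}^{N}\frac{\Gamma(k+s_{i+1}-z)}{\Gamma(s_i-z)}\prod_{i=m+2}^{N-1}\frac{\Gamma(k+z-s_i)}{\Gamma(z-s_{i+1})},
\]
times the same expression in $-z$. For $m+1=N$ only $\Gamma(\rho_N\pm z)$ occurs. Each quotient in the two products is a rational function with poles in $\operatorname{Re}z\le\operatorname{Re}s_i-\min(1,k)$. This gives the first statement.

Suppose $\gamma=\emptyset$ and $j=0$. The duplication formula shows that the negative of the residue of $\omega_{m+1}$ at $\rho_{m+1}$ is $1/\chi(\rho_{m+1})$. Moreover
\[
\omega_{m+1}(z)\,\frac{\Gamma(k\pm z\pm\rho_{m+1})}{\Gamma(\pm z\pm\rho_{m+1})}=\omega_m(z).
\]
This proves the second statement in that case.

In general we add boxes one at a time, using, with $c=s_i$,
\[
\frac{w_N(s+\epsilon_i)}{w_N(s)}=-\frac{(c+1)(c+b)(c+\rho_N)}{c\,(c+1-b)(c+1-\rho_N)}\prod_{j\ne i}g(c,s_j).
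\]
This function is regular at the residue point whenever the box can be added, so the iterated residue is multiplied by its value. Write $\lambda_i=s_i-\rho_i$ for the lengths of the discrete rows. The factors with $j\le m$ are those of definition \ref{measure}. The factors with $j>m$ multiply to $\Pi^+\Pi^-$, where
\[
\Pi^\pm=\prod_{m<i<j\le N}\frac{s_i\pm s_j}{\rho_i\pm\rho_j}\,\frac{(\rho_i\pm\rho_j+k)_{\lambda_i\pm\lambda_j}}{(\rho_i\pm\rho_j+1-k)_{\lambda_i\pm\lambda_j}} .
\]
The standard conversion of products over rows into products over boxes (\cite[section 2]{Ra}, in additive form) gives
\begin{align*}
\Pi^-&=\prod_\Box\frac{(c-\rho_{N+1})(c+1-\rho_N)}{(a+kl+1)(a+kl+k)},\\
\Pi^+\prod_{i>m}\frac{s_i}{\rho_i}&=\prod_\Box\frac{(2c+1)(2c+2)(2c+1-k)(2c+2-k)}{(c+\rho_N)(c+1+\rho_{N+1})\,e\,(e+1-k)} .
\end{align*}
Multiplying everything together yields the factor $d$ of the new partition, times the product over its boxes in $B_N$.
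\end{proof}

\begin{theorem}[Generic dimension]\label{generic}
For all $N\ge m_0$,
\[
Z_NF_N=\sum_{(m,\gamma)\in\Sigma}\int B_N\,J_{m,\gamma}(s)\,\mu_{m,\gamma}(s)\,ds .
\]
\end{theorem}

\begin{proof}
Let $h$ move to the left along a line $\operatorname{Im}h>0$. Consider the finite sum consisting of the term $(N,\emptyset)$ and the terms with $m<N$ and $\operatorname{Re}(\gamma_1+\rho_{m+1})<0$. For $\operatorname{Re}\rho_N>0$ only the first is present, and the sum equals $Z_NF_N$ by lemma \ref{start}. It suffices to show that the sum continues analytically across each wall.

By lemma \ref{res}, the term $(m+1,\gamma)$ is analytic except when a point $z=j+\rho_{m+1}$ with $j\ge\gamma_1$ reaches the imaginary axis. We continue it by indenting each of the $m+1$ contours slightly, to the left of $z$ and to the right of $-z$. The result is the integral over straight contours plus residues. A residue in two variables at once vanishes, since $\Omega=0$ for $s_i=\pm s_j$. The $2(m+1)$ single residues are equal by symmetry. By lemma \ref{res} and the normalization of $ds$, they add up to the term $(m,(j,\gamma))$.

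This is exactly the term which enters the sum at that wall. Its own poles are at a positive distance from the axis, and every new term arises once in this way. So the identity holds for $\operatorname{Im}h>0$ off the walls, and for generic real $h$ by continuity.
\end{proof}

\section{Exceptional values of the dimension}

Now fix any real $h^\circ$ and any $b^\circ\ge0$. We approach this point as follows.
\begin{itemize}
\item If $b^\circ>0$, we keep $b=b^\circ$ and let $h$ decrease to $h^\circ$.
\item If $b^\circ=0$, we first let $h\to h^\circ-b$ for a fixed small $b>0$, and then let $b\to0$.
\end{itemize}
The limiting spectrum is therefore
\begin{equation}\label{spec}
\Sigma:\qquad \gamma_1+\rho_{m+1}<0\ \text{ if }b^\circ>0,\qquad \gamma_1+\rho_{m+1}\le0\ \text{ if }b^\circ=0 .
\end{equation}
In particular, every box of $\gamma$ has $c\le-1$.

Consider the diagram formed by $m$ infinite rows followed by $\gamma$. Let $\Theta_{m,\gamma}$ be the product of those of its factors $c+\hf$ and $c+b$ which vanish at $(h^\circ,b^\circ)$. There are finitely many. Only partitions $\kappa$ inside this diagram contribute to (\ref{binom}). Hence $\Theta_{m,\gamma}J_{m,\gamma}$ is regular at $(h^\circ,b^\circ)$, and we can put
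\begin{equation}\label{limits}
\varphi_{m,\gamma}(s)=\lim\Theta_{m,\gamma}\,J_{m,\gamma}(s),\qquad
\mu^\circ_{m,\gamma}(s)=\lim\frac{\mu_{m,\gamma}(s)}{\Theta_{m,\gamma}} .
\end{equation}
The first limit does not depend on the path, and $L\varphi_{m,\gamma}=E\varphi_{m,\gamma}$.

\begin{lemma}\label{limit}
The second limit in (\ref{limits}) exists. It is smooth on $(i\mR)^m$, unless $b^\circ=0$ and $-\rho_m$ is an integer $q\ge\gamma_1$. In that case it has at most double poles at $s_i=0$, and $\varphi_{m,\gamma}$ is divisible by $\prod s_i^2$. For fixed $m$, and apart from these poles, $\mu^\circ_{m,\gamma}(s)$ grows at most polynomially in $|s|+|\gamma|$.
\end{lemma}

\begin{proof}
The rows $i\le m_0$ contain no factor of $\Theta_{m,\gamma}$. For $m_0<i\le m$, the factors from row $i$ are exactly the zeros of $1/(\Gamma(b+\rho_i)\Gamma(\hf+\rho_i))$ in $\chi(\rho_i)$. The rest of $\chi(\rho_i)$ has a finite non-zero limit. Indeed, either $\rho_i<0$ in the limit, or $\rho_i=-b\to0$ and $\Gamma(-\rho_i)/\Gamma(b-\rho_i)\to2$.

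In $\gamma$ only factors $c+b$ can vanish, and these occur in the numerator of $d_\gamma$. Its denominators satisfy $e\le-1$ and $e+1-k\le-k$, because $c+a+1\le0$. The factor $c+1-b$ tends to zero only if $c+1=-b\to0$, and then $(2c+2)/(c+1-b)=1$. The functions $g(c,z)$ are regular on the imaginary axis.

It remains to examine $\omega_m$ near $z=0$, when $\rho_m$ tends to an integer $-q\le0$. If $b^\circ>0$, the poles of $\Gamma(\rho_m\pm z)$ combine with $1/\Gamma(\pm z)$ into $z^2/(z^2-(\rho_m+q)^2)$, which is bounded by one.

If $b^\circ=0$, the first limit causes no difficulty. After it, $\Gamma(b\pm z)/\Gamma(\pm z)$ is bounded near $z=0$, and the only unbounded factor is $1/(b^2-z^2)$. If $\gamma_1>q$, it is cancelled by $g(c,z)$ for the box $(m+1,q+1)$, which has $c+k=-b$. If $\gamma_1\le q$, the value $s_m=-b$ corresponds to partitions with $\lambda_m=q$. These omit the box $(m,q+1)$, whose factor $c+b$ occurs in $\Theta_{m,\gamma}$. So after the first limit $\Theta_{m,\gamma}J_{m,\gamma}$ vanishes at $s_m=-b$. By symmetry it is divisible by $\prod_i(s_i^2-b^2)$.

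For the growth, note that $\gamma$ has a bounded number of columns. Put $u(c)=((c+k)^2-z^2)((c+1)^2-z^2)$. Then $g(c,z)=u(c)/u(c-k)$ telescopes along each column. Arms are bounded, so a column of length $\ell$ contributes to $d_\gamma$ at most a power of $\ell$ times $16^\ell\ell!^4/(2\ell)!^2$. Stirling's formula bounds this, as well as $\Omega$ and $\omega_m$, by polynomials.
\end{proof}

\begin{theorem}[Arbitrary dimension]\label{all}
Let $k>0$, $b\ge0$ and $h\in\mR$. For all large $N$,
\begin{equation}\label{expansion}
Z_NF_N=\sum_{(m,\gamma)\in\Sigma}\int B_N\,\varphi_{m,\gamma}(s)\,\mu^\circ_{m,\gamma}(s)\,ds ,
\end{equation}
where $Z_N$ denotes its limiting value. As $N\to\infty$ one has $Z_N\sim C\,N^{(h+b)(h+1/2)/k}$ with $C\neq0$. For each fixed $m$ one has $0\le B_N\le1$ for large $N$, and $B_N\to1$ pointwise.
\end{theorem}

\begin{proof}
The sum in theorem \ref{generic} is finite and $B_N$ decays exponentially. The bounds in the proof of lemma \ref{limit} allow us to pass to the limit by dominated convergence.

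For $j>m_0$, the factor $\Gamma(\hf+\rho_j)\Gamma(b+\rho_j)$ in $Z_N$ cancels against $\chi(\rho_j)$. So $Z_N$ has a finite non-zero limit for large $N$. With $y=k(N-1)$, the duplication formula gives
\[
\frac{Z_N}{Z_{N-1}}=\frac{\Gamma(y+\hf+b)\,\Gamma(y-2h)}{\Gamma(y+b-h)\,\Gamma(y+\hf-h)}=1+\frac{(h+b)(h+\hf)}{kN}+O(N^{-2}),
\]
which proves the asymptotics. Finally, for $x>|\rho|$ and real $\sigma$ one has $|\Gamma(x+i\sigma)|^2\le\Gamma(x)^2\le\Gamma(x\pm\rho)$. Together with $c\le-1$ this gives $0\le B_N\le1$. Each factor of $B_N$ tends to one.
\end{proof}

\section{Integration over Stiefel supermanifolds}

We return to a space $X$ of section 2, with its values of $k,b,h$. So far $\varphi_{m,\gamma}(s)$ is only a formal power series at $o$. We now show that it is the Taylor series of a function on all of $X$.

Fix $(m,\gamma)\in\Sigma$ and put $n=\gamma_1$. Let $U$ be the orthogonal space $\mC^{m|2n}$ if $k=\hf$, the space $\mC^{m|n}$ if $k=1$, and the symplectic space $\mC^{2m|n}$ if $k=2$. It is a sum of $m$ even blocks followed by $n$ odd blocks, each of minimal dimension, and mutually orthogonal if there is a form. A \emph{frame} is a pair of maps $\xi:U\to V$ and $\xi':V\to U$ of the following kind.
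\begin{itemize}
\item Type I: $\xi=(u,v)/\sqrt2$ and $\xi'=(u',-v')/\sqrt2$, where $u,v:U\to W$ and $u'u=v'v=1$. If there are forms, $u'$ and $v'$ are the transposes.
\item Type II: $\xi=(u,v)/\sqrt2$ and $\xi'=(v^t,-u^t)/\sqrt2$, where $u:U\to W$, $v:U\to W^*$ and $v^tu=1$.
\item Type III: $\xi=u$ and $\xi'=v^t$, where $u\oplus v$ is an isometry of the hyperbolic space $U\oplus U^*$ into $W$.
\end{itemize}
The frames form a Stiefel supermanifold of $K$, or a product of two in type I. It is homogeneous or empty, and it is empty if $m>R$. We take its compact real form, on which $\xi^*\xi=1$ and $\xi'=\xi^*\Lambda$.

The supermatrix $S=\xi'Q\xi$ equals $1$ at $o$, and is self-adjoint if $U$ has a form. Its block Gauss decomposition therefore has scalar diagonal blocks $\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_n$. With $\gamma'$ the conjugate partition, put
\[
\Delta_{s,\gamma}=\prod_{i=1}^m\alpha_i^{\,s_i-\rho_i}\prod_{j=1}^n\beta_j^{\,\gamma'_j}.
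\]
On the underlying manifold $S=\xi^*\Lambda Q\xi$ is positive on $U_0$ and a contraction on $U_1$. So the $\alpha_i$ are positive there. The second product is a product of non-negative integer powers of leading minors (Pfaffians if $k=\hf$) of the Schur complement of the even block. On the underlying manifold these are bounded by one.

It follows that $\Delta_{s,\gamma}$ is real-analytic in $Q$ and the frame, and entire in $s$. On compact sets, and for bounded $\operatorname{Re}s$, each of its derivatives is bounded by a polynomial in $|s|+|\gamma|$.

\begin{theorem}\label{poisson}
There is a constant multiple $d\xi$ of the invariant Berezin integral over the frames such that, as Taylor series at $o$,
\[
\varphi_{m,\gamma}(s)=\int\Delta_{s,\gamma}\,d\xi .
\]
If there are no frames, $\varphi_{m,\gamma}(s)$ vanishes on $X$. The function defined by the integral is $K$-invariant and satisfies $L\varphi=E\varphi$.
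\end{theorem}

\begin{proof}
\emph{The integral.} For purely even $W$, the average of a monomial over a Stiefel manifold is given by the Weingarten formula \cite{CS,Ma}
\[
\sum_{\sigma,\tau}\delta^W_\sigma\,\delta^U_\tau\,\Wg(\sigma,\tau).
\]
Here $\sigma,\tau$ run over pairings (permutations for $GL$), and $\delta^W,\delta^U$ are the corresponding invariant tensors of the target and the source. The operator $\Wg$ acts on the isotypic component labelled by $\kappa$ as the inverse of the product, over $(i,j)\in\kappa$, of
\[
M+2j-i-1\ \ (O),\qquad M+j-i\ \ (GL),\qquad M+j-2i+1\ \ (Sp).
\]
We use this formula, with the sign rule, for arbitrary $W$, and replace $M$ by a variable $M'$ in $\Wg$. This defines a $K$-invariant functional $I_{M'}$ on polynomials in the entries of the frame.

The tensors $\delta^U_\tau$ annihilate the component $\kappa$ unless $\kappa$ lies in the hook determined by the source. In type I this is the hook $\{i\le m\text{ or }j\le n\}$, for each of the two factors. In types II and III it is this hook with each box doubled, horizontally in the $Sp$ case and vertically in the $O$ case. By the table, the admitted denominators are, up to constants, the factors $c+\hf$ and $c+b$ of the boxes of the hook, with $h=h(M')$.

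The boxes of the hook below row $m+1$ have $c\le-1-k$. Since $b<1+k$, their factors do not vanish at $M'=M$. The other boxes lie in the first $m$ rows or in $\gamma$. Hence
\[
I=\lim_{M'\to M}\Theta_{m,\gamma}\,I_{M'}
\]
exists.

In the even case the average respects the defining equations of the frames. This is an identity between values of $\Wg$, valid for all $M'$, in which $M'$ also occurs as the value of a closed loop. For our $W$ the loop has value $M$. The defect is therefore $M-M'$ times an expression with the same denominators, and it disappears in the limit. So $I$ vanishes on the ideal of the defining equations.

If there are no frames, this ideal contains $1$ and $I=0$. Otherwise $I$ is an invariant functional on the regular functions of a compact homogeneous supermanifold. Invariance under the even subgroup makes it a smooth density. Invariance under the whole Lie superalgebra then makes it a constant multiple $d\xi$ of the invariant one.

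\emph{The integrand.} Write $S=1+\xi'(Q-\Lambda)\xi$ and apply $I_{M'}$ to a monomial in the entries of $S$. The result is a combination of invariant tensors of $U$. Its coefficients are products of supertraces of words in $\Lambda$, $Q-\Lambda$ and their transposes, each word containing $Q-\Lambda$ or its transpose. These supertraces are polynomials in the $p_j$ which do not depend on $W$. Here we use that $\Str\Lambda(\Lambda Q)^j=0$ in types I and II.

The polynomials in $S$ decompose without multiplicity into components labelled by the partitions $\lambda$ in the hook \cite{CW}. In the span of the pairings (or permutations), each isotypic component contains a single line invariant under the symmetries of the monomial. Consequently, for $P$ in the component $\lambda$,
\[
I_{M'}(P(S))=P(1)\,f_\lambda ,
\]
where $f_\lambda\in\cS\otimes\mC(M')$ depends neither on $U$ nor on $W$.

Let $\lambda=(\lambda_1,\ldots,\lambda_m,\gamma)$ be a partition. By the Gauss decomposition, the highest weight vector of its component is $\Delta_{s,\gamma}$ with $s_i=\lambda_i+\rho_i$, and it equals $1$ at $S=1$. To compute $f_\lambda$ we take $U$ and $W$ even and large. The average of the highest weight vector is then Harish-Chandra's integral for the spherical function \cite[chapters IV and V]{He}. So $f_\lambda=J_\lambda$ for infinitely many $M'$, and hence identically. Multiplying by $\Theta_{m,\gamma}$ and taking the limit proves the formula for these $s$. The Taylor coefficients of both sides are polynomials in $s$, so it holds for all $s$.

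Finally, the Laplacian of a product of supertraces is computed by contracting with the Casimir tensor. The space $W$ enters this calculation only through the loop value $M$. Hence $L$ acts on polynomials in the $p_j$ as the operator of section 3. The equation $L\varphi=E\varphi$ thus holds for the Taylor series, and on all of $X$ by analyticity.
\end{proof}

\begin{remark}
For the first family and $(m,\gamma)=(1,\emptyset)$, the frames form a product of two superspheres, and $d\xi$ is a product of two Pizzetti integrals. The factor $\Theta_{1,\emptyset}$ is non-trivial precisely for the super-dimensions $M=0,-2,-4,\ldots$ excluded in \cite{DBES}.
\end{remark}

\section{The inversion formula}

From now on $\varphi_{m,\gamma}(s)$ denotes the function of theorem \ref{poisson}. Being $K$-invariant, it defines a $G$-invariant kernel on $X\times X$. We write $f*\varphi_{m,\gamma}(s)$ for the resulting convolution, whose value at $o$ is $\int f\,\varphi_{m,\gamma}(s)\,dQ$. It is an eigenfunction of $L$ with eigenvalue (\ref{eigen}).

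For $N$ divisible by $4$, the series $F_N$ is the Taylor series of the analytic function $\Ber(1+T)^{-kN/\nu}$ on $X$. We denote this function by $F_N$ as well.

\begin{lemma}\label{delta}
There is a unique normalization of $dQ$ such that $Z_N\int fF_N\,dQ\to f(o)$ for all $f\in C_c^\infty(X)$.
\end{lemma}

\begin{proof}
On the underlying manifold $F_N=\prod\cosh^{-2kN}t_i\prod\cos^{2N}\theta_i$, which is less than one except at $o$. Expansion in the odd variables produces only polynomial factors in $N$. So the complement of a neighbourhood of $o$ contributes an exponentially small amount.

Near $o$ we rescale all co-ordinates by $N^{-1/2}$. This gives $N^{-D/2}$ times an integral converging to $f(o)$ times a non-degenerate Gaussian Berezin integral, which is non-zero. By (\ref{dim}) and theorem \ref{all}, $Z_NN^{-D/2}$ has a finite non-zero limit.
\end{proof}

We can now state the main result.

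\begin{theorem}[Plancherel formula]\label{main}
Let $X$ be any of the spaces of section 2, with $W$ of arbitrary dimension, and normalize $dQ$ as in lemma \ref{delta}. Then for every $f\in C_c^\infty(X)$,
\begin{equation}\label{inv}
f=\sum_{\substack{(m,\gamma)\in\Sigma\\ m\le R}}\ \int_{(i\mR)^m}\big(f*\varphi_{m,\gamma}(s)\big)\,\mu^\circ_{m,\gamma}(s)\,ds .
\end{equation}
Here $\Sigma$ is given by (\ref{spec}), and $\mu^\circ$ by definition \ref{measure} and (\ref{limits}). The right-hand side converges absolutely, with all derivatives, uniformly on compact sets. The spectrum and the density depend on $W$ only through its super-dimension.
\end{theorem}

\begin{proof}
By theorem \ref{poisson}, the terms of (\ref{expansion}) with $m>R$ vanish on $X$. For fixed $N$, finitely many terms remain. For each $\eta>0$, the function $\Delta_{s,\gamma}$ extends to a complex neighbourhood of a given point of $X$ with a bound $O(e^{\eta|s|})$, whereas $B_N$ decays exponentially. So the right-hand side of (\ref{expansion}) is a real-analytic function on $X$, whose Taylor series may be computed under the integral sign. As $X$ is connected, (\ref{expansion}) holds on all of $X$.

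Put $\widehat f_{m,\gamma}(s)=\int f\varphi_{m,\gamma}(s)\,dQ$. This function is entire in $s$. For bounded $\operatorname{Re}s$ it is bounded by a polynomial in $|s|+|\gamma|$, whose degree does not depend on $f$. Replacing $f$ by $L^jf$ multiplies it by $E^j$. Since $2c+1\le-1$ on $\gamma$, formula (\ref{eigen}) gives $|E|\ge|s|^2+|\gamma|-\mathrm{const}$. Hence $\widehat f_{m,\gamma}(s)$ decreases faster than any power of $|s|+|\gamma|$.

In the singular case of lemma \ref{limit}, $\widehat f_{m,\gamma}$ is divisible by $\prod s_i^2$, and Cauchy's estimates give the same decay for the quotient. So $\widehat f\mu^\circ$ is absolutely summable and integrable.

Now integrate (\ref{expansion}) against $f$ and let $N\to\infty$. The left-hand side tends to $f(o)$ by lemma \ref{delta}. On the right $0\le B_N\le1$ and $B_N\to1$. Dominated convergence gives
\[
f(o)=\sum_{m\le R,\ \gamma}\int\widehat f_{m,\gamma}(s)\,\mu^\circ_{m,\gamma}(s)\,ds .
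\]
Apply this to the translates of $f$ under the real even subgroup, and to their derivatives under the enveloping algebra of $G$. The values of these at $o$ determine a superfunction, and the estimates are locally uniform. This proves (\ref{inv}).
\end{proof}

Multiplying (\ref{inv}) by a second test function and integrating gives the Parseval identity.

\section{Some examples}

\subsection{Ordinary symmetric spaces}

Let $W_1=0$ and $h+b=kr$ with $r$ an integer. Only $(m,\gamma)=(r,\emptyset)$ contributes. Since $\rho_{r+1}=-b$, the density is
\[
\Omega(s)\prod_i\frac{\Gamma(k-b\pm s_i)}{\Gamma(\pm s_i)},
\]
which is Harish-Chandra's $|c(s)|^{-2}$ up to a constant.

If $W_0=0$, then $R=0$ and (\ref{inv}) is Cartan's expansion on a compact symmetric space. For instance, the first family with $W=\mC^{0|2}$ gives the sphere $S^4$. Here $h=-3/2$, the spectrum consists of the partitions with one column, and $d_{(1)}=5$.

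\subsection{Super-dimension zero}

For $M=0$ we have $h=-b$ and $m_0=0$. The term $(0,\emptyset)$ is the constant function $1$, with mass one. Write $s=i\sigma$ for $m=1$. In class A the series $(1,(1^\ell))$, and in class AI the series $(1,\emptyset)$, have the measures
\[
\frac{(2\ell+1)\,\sigma\tanh\pi\sigma}{(\sigma^2+(\ell+\hf)^2)^2}\,d\sigma,\qquad
\frac\pi2\,\frac{\tanh^2\pi\sigma}{\sigma^2+\frac14}\,d\sigma .
\]
These have the form of the main unitary series and the subsidiary orthogonal series of \cite{Z92,MMZ}. In class C there is in addition a discrete series $(0,(1^\ell))$, with eigenvalues $-2\ell^2$.

For any $M$, theorem \ref{main} shows that
\[
H_t=\sum_{m\le R,\ \gamma}\int e^{tE}\,\varphi_{m,\gamma}(s)\,\mu^\circ_{m,\gamma}(s)\,ds
\]
is a smooth solution of $\partial_tH=LH$ which tends to the delta function at $o$ as $t\to0$. For $M=0$ this heat kernel propagates the sigma model along a wire, and the size of $W$ counts the replicas. Its behaviour for long wires is the same for every number of replicas.

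\begin{theorem}
Let $M=0$ and $t\to\infty$. In $C^\infty$ on compact sets the following holds.
\begin{enumerate}
\item $H_t=1+O(e^{-\delta t})$, with $\delta=\frac14$ in the classes A, AI and AII, $\delta=1$ in class CI, and $\delta=2$ in class C.
\item In the classes D and DIII, with $R\ge1$, one has $H_t=1+O(t^{-1/2})$, and this order is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m\ge1$, formula (\ref{eigen}) gives $E\le-b^2$. A term with $m=0$ and $\gamma\ne\emptyset$ occurs only for $b=3/2$, and then $E\le-2$. This proves the first statement.

For $b=0$, all terms other than $(0,\emptyset)$ and $(1,\emptyset)$ have $E\le-\min(1,k^2)$. The term $(1,\emptyset)$ has $E=-\sigma^2$, and its density is a non-zero multiple of $\sigma^{-2}(1+O(\sigma^2))$. By lemma \ref{limit}, $\varphi_{1,\emptyset}/\sigma^2$ is regular, which gives the upper bound. By (\ref{binom}), the quadratic Taylor term of $\varphi_{1,\emptyset}$ is $-2k\sigma^2p_1$. So the quadratic term of $H_t$ is asymptotic to a non-zero multiple of $t^{-1/2}p_1$.
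\end{proof}

\end{document}
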